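\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\st}{{\ast}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Geometrically formal Hermitian surfaces]{A short proof of the classification of geometrically formal Hermitian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sferruzza's classification of the compact complex
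surfaces that carry a geometrically Dolbeault formal or an ABC-geometrically
formal metric, and of his rigidity theorems for these metrics. Elliptic ruled
surfaces are treated all at once, by means of a Thom form and the intersection
pairing. ABC-geometrically formal metrics are divided into three types by one
computation with the Lee form, valid on every surface.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The harmonic forms of a closed Riemannian manifold seldom form an algebra. When
they do, the metric is called \emph{geometrically formal}, after Kotschick
\cite{Kot01}. Two Hermitian versions of this condition concern us here. A
Hermitian metric on a compact complex manifold is \emph{geometrically Dolbeault
formal} \cite{TT} when the space $\calh_{\dbar}$ of Dolbeault harmonic forms is
an algebra. It is \emph{ABC-geometrically formal} \cite{MS} when the sum
$\calh_{BC}+\calh_A$ of the Bott--Chern and Aeppli harmonic spaces is an algebra
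stable under $\del$ and $\dbar$. The K\"ahler identities reduce both to
Kotschick's condition if the metric is K\"ahler. General obstructions were found
by Sferruzza and Tomassini \cite{ST}.

Sferruzza \cite{Sf} has recently determined all compact complex surfaces that
carry such metrics. The purpose of this paper is to give a simpler proof of his
three main theorems, which are stated in full below.

\subsection*{Non-K\"ahler surfaces}
A surface with $b_1=1$ and $b_2=0$ is said to be \emph{cohomologically Hopf}.
The \emph{Lee form} $\theta$ of a Hermitian surface is defined by
$d\omega=\theta\wedge\omega$. The metric is \emph{locally conformally K\"ahler}
(LCK) when $\theta$ is closed, and \emph{Vaisman} when $\theta$ is parallel.

\begin{thm}[Sferruzza]\label{thm:A}
Let $X$ be a compact non-K\"ahler surface.
\begin{enumerate}
\item Geometrically Dolbeault formal metrics exist on $X$ exactly when $X$ is a
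Hopf surface, an Inoue surface, a secondary Kodaira surface, or a
cohomologically Hopf properly elliptic surface.
\item ABC-geometrically formal metrics exist on $X$ exactly when $X$ is a finite
unramified quotient of a primary diagonal Hopf surface, an LCK Inoue surface, a
primary or secondary Kodaira surface, or a cohomologically Hopf properly
elliptic surface.
\item The metrics in \textup{(2)} are LCK, and they are Vaisman if $X$ is not an
Inoue surface. On a cohomologically Hopf surface other than an Inoue surface,
they are precisely the Vaisman metrics.
\end{enumerate}
\end{thm}

In \cite[\S7]{Sf}, the cases $b_1=1$ and $b_1=3$ are analysed separately, by
computing the Bott--Chern diamond and the multiplication of harmonic forms. One
of the resulting algebras must then be excluded on Hopf surfaces, by function
theory, and on elliptic surfaces, by descent to the base orbifold. We show at
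the outset that $\omega$ and $\theta$ belong to $\calh_{BC}+\calh_A$. Stokes'
theorem then leaves three types of metrics (Proposition~\ref{prop:types}). For
the type that is neither K\"ahler nor Vaisman, the Lee flow would shrink any
curve to arbitrarily small area. So there are no curves, and $X$ is an Inoue
surface (Lemma~\ref{lem:nocurves}). The existence statements are checked
directly, without the descriptions of harmonic forms in \cite{AS,IO}.

\subsection*{K\"ahler surfaces}
A $\CP^1$-bundle over an elliptic curve $E$ is \emph{projectively unitary} when
it comes from a homomorphism $\pi_1(E)\to PU(2)$. A minimal surface of general
type with $b_1=0$ is a \emph{fake projective plane} if $b_2=1$, and a \emph{fake
quadric} if $b_2=2$. We write $\D$ for the unit disc.

\begin{thm}[Sferruzza]\label{thm:B}
For a compact K\"ahler surface $X$, the existence of a geometrically Dolbeault
formal metric, of an ABC-geometrically formal metric, and of a geometrically
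formal K\"ahler metric are equivalent. They hold exactly when $X$ is one of the
following:
\begin{enumerate}
\item a complex torus;
\item $\CP^2$ or $\CP^1\times\CP^1$;
\item a fake projective plane;
\item a fake quadric that is the quotient of $\D\times\D$ by a torsion-free
cocompact lattice of $\Aut(\D)\times\Aut(\D)$;
\item a projectively unitary $\CP^1$-bundle over an elliptic curve;
\item a hyperelliptic surface;
\item the quotient of $E\times C$ by a free diagonal action of a finite group
$G$, where $E$ is an elliptic curve on which $G$ acts by translations, $C$ has
genus at least two, and $C/G\simeq\CP^1$.
\end{enumerate}
\end{thm}

The longest argument of \cite{Sf} concerns elliptic ruled surfaces
\cite[\S8.3.1]{Sf}. It estimates an intersection number by regularizing a Chern
form at two scales, with two sections of the vertical tangent bundle. One of the
sections must be holomorphic, so the classification of elliptic ruled surfaces
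and a covering argument are needed as well. We keep the closed form $\alpha$
introduced there, and the idea of estimating its product with a Chern class, but
we use only the ordinary Thom form of one smooth section. This leaves an error
term supported on the zero set of the section. The new observation is that the
estimate holds for \emph{every} connection. Hence the error term is given by a
closed current, and the intersection pairing shows that its class vanishes
(Proposition~\ref{prop:ruled}). No holomorphic vector field and no case
distinction is required.

For surfaces of general type we still rely on Seiberg--Witten theory, as
\cite{Sf} does. Minimality and uniformization are obtained in one argument.

\subsection*{Metric rigidity}
A metric on a surface is \emph{Gauduchon} when $\del\dbar\omega=0$.

\begin{thm}[Sferruzza]\label{thm:C}
On a compact K\"ahler surface, ABC-geometrically formal metrics are K\"ahler. A
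geometrically Dolbeault formal metric on such a surface is LCK if and only if it
is Gauduchon, if and only if it is K\"ahler. Two conformal geometrically
Dolbeault formal metrics on it differ by a constant factor.
\end{thm}

The first assertion has been extended to all dimensions by Guo and Zheng
\cite{GZ}. Here it is part of Proposition~\ref{prop:types}. For Gauduchon
metrics with $b_1=2$, we replace the separate study of each family by the
construction of a holomorphic two-form.

Sections~\ref{sec:notation} and~\ref{sec:prelim} contain the conventions, the
classical results we use, and the restrictions on Betti numbers.
Theorem~\ref{thm:A} is proved in Sections~\ref{sec:dolb} and~\ref{sec:abc},
Theorem~\ref{thm:B} in Section~\ref{sec:kahler}, and Theorem~\ref{thm:C} in
Section~\ref{sec:rigidity}. No result of \cite{Sf} is assumed. Where one of its
arguments is retained, we say so and include the proof.

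\section{Notation}\label{sec:notation}

Throughout, $X$ is a compact connected complex surface, $k(X)$ is its Kodaira
dimension, and $e$ is its Euler characteristic. A Hermitian metric $g$ has
fundamental form $\omega=g(J\cdot,\cdot)$ and volume form $dV=\omega^2/2$. In a
unitary coframe, $\omega=i\sum\chi_j\wedge\bar\chi_j$. On one-forms we set
$J\xi=-\xi\circ J$. The trace of a $(1,1)$-form is defined by
$\gamma\wedge\omega=(\tr\gamma)\,dV$.

The Hodge operator is taken to be antilinear, with
$\gamma\wedge\st\delta=\langle\gamma,\delta\rangle\,dV$. For a real one-form
$\xi$, a $(0,1)$-form $\eta$ and a $(1,1)$-form $\gamma$,
\begin{equation}\label{eq:star}
\st\xi=J\xi\wedge\omega,\qquad
\st\eta=-i\,\bar\eta\wedge\omega,\qquad
\overline{\st\gamma}=(\tr\gamma)\,\omega-\gamma .
\end{equation}
The harmonic spaces are
\[
\calh_{\dbar}=\{\gamma:\dbar\gamma=\dbar\st\gamma=0\},\qquad
\calh_{BC}=\{\gamma:\del\gamma=\dbar\gamma=\del\dbar\st\gamma=0\},\qquad
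\calh_A=\st\calh_{BC}.
\]
They are bigraded, isomorphic to the corresponding cohomologies, and unchanged
when $g$ is multiplied by a constant.

The bundle $\Lambda^-$ of anti-self-dual two-forms consists of the real
trace-free $(1,1)$-forms. Its closed sections form a space $\calh^-$ of
dimension $b^-$, contained in $\calh_{\dbar}$. An exact anti-self-dual form
vanishes, by Stokes' theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical results}
We use the Enriques--Kodaira classification and the basic Hodge theory of
surfaces \cite{BHPV}. In particular, holomorphic forms are closed,
$b_k=\sum_{p+q=k}h^{p,q}$, and $h^{1,0}=\lfloor b_1/2\rfloor$. The surface is
K\"ahler if and only if $b_1$ is even, and then $b^+=2h^{2,0}+1$. The surfaces
with trivial canonical bundle are the tori, the K3 surfaces and the primary
Kodaira surfaces. We also need the following facts.

\begin{itemize}
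\item[(F1)] The cohomologically Hopf surfaces are those listed in
Theorem~\ref{thm:A}(1). All of them except the Inoue surfaces contain a smooth
compact curve \cite{Kod,Ino,Bog,Tel94}.

\item[(F2)] A cohomologically Hopf surface has a Vaisman metric if and only if
it is a finite unramified quotient of a primary diagonal Hopf surface, a
secondary Kodaira surface, or properly elliptic. An Inoue surface of type $S^+$
with parameter $t\notin\R$ has no LCK metric \cite[Theorems~1 and~7]{Bel}.

\item[(F3)] Every surface has $h^{1,1}_{BC}=b^-+1$. If $b_1$ is odd, then
$\dim\calh_{BC}=1+\sum_kb_k$ \cite{Tel06,ATV}.

\item[(F4)] The functions $f$ with $\del\dbar(f\omega)=0$ are the constant
multiples of a single positive function \cite{Gau}.
\end{itemize}

\subsection{Two lemmas}
The first lemma goes back to \cite{Kot01,ST}.

\begin{lemma}\label{lem:const}
Let $\calh$ be $\calh_{\dbar}$ or $\calh_{BC}+\calh_A$, and suppose that it is
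an algebra. Then the pointwise inner product of any two forms in $\calh$ is
constant, and a four-form in $\calh$ with integral zero vanishes.
\end{lemma}

\begin{proof}
The space $\calh$ is stable under $\st$. Its functions are pluriharmonic, hence
constant, so its four-forms are the constant multiples of $dV$. Apply this to
$\gamma\wedge\st\delta$.
\end{proof}

The second lemma takes the place of the theorems of Moroianu--Moroianu \cite{MM}
and Grosjean--Nagy \cite{GN} used in \cite{Sf}, which cover the cases $c\neq0$
and $c=0$ respectively. The use of Liouville's theorem is in the spirit of
Burns's work on Monge--Amp\`ere foliations with parabolic leaves \cite{Bur}.

\begin{lemma}\label{lem:parallel}
Let $\vartheta$ be a closed real one-form of unit length on $(X,g)$, and put
$\alpha=\omega-\vartheta\wedge J\vartheta$. If $d\alpha=0$ and
$dJ\vartheta=c\,\alpha$ for a constant $c$, then $\vartheta$ is parallel.
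\end{lemma}

\begin{proof}
The fields $T=\vartheta^\sharp$ and $JT$ span $\ker\alpha$. By Cartan's formula
they preserve $\vartheta$, $J\vartheta$ and $\alpha$, and therefore $\omega$.
Since $\iota_{JT}\omega=-\vartheta$, it follows that $[T,JT]=0$.

For $z=s+it$, let $J_z$ be the pullback of $J$ by the time-one flow of $sT+tJT$.
The integrability of $J$ gives $\Lie_{JT}J=J\Lie_TJ$, so
$\del_tJ_z=J_z\,\del_sJ_z$. Thus, for each $x\in X$, the map $z\mapsto J_z(x)$
is holomorphic from $\C$ to the space of $\omega_x$-compatible complex
structures on $T_xX$. That space is the Siegel disc, a bounded domain, so the
map is constant. Hence $T$ preserves both $J$ and $\omega$, and is a Killing
field. As $d\vartheta=0$, it is parallel.
\end{proof}

\subsection{Cohomological restrictions}

\begin{prop}\label{prop:betti}
Let $g$ be geometrically Dolbeault formal. Then either $X$ is a torus and $g$ is
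K\"ahler, or $h^{2,0}=0$ and
\[
(b_1,b_2)\in\{(1,0),\ (2,2),\ (0,1),\ (0,2)\}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:const}, linearly independent harmonic forms are independent at
every point.

Suppose that $\Omega\ne0$ is a holomorphic two-form. It trivializes the
canonical bundle, and $h^{1,1}\le4$ rules out K3 surfaces. So there is a
holomorphic one-form $\varphi\neq0$. The harmonic $(1,0)$-form
$\st(\varphi\wedge\st\Omega)$ is nonzero and orthogonal to $\varphi$. Hence
$h^{1,0}=2$ and $X$ is a torus. The metric has a closed unitary coframe, so it
is K\"ahler.

Suppose that $h^{2,0}=h^{0,2}=0$. Products of harmonic $(0,1)$-forms vanish, so
$h^{0,1}\le1$. If $h^{0,1}=1$, then $b_1\in\{1,2\}$ and there is a one-form
without zeros. Thus $e=0$, that is, $b_2=2b_1-2$. If $h^{0,1}=0$, then $b_1=0$,
$b^+=1$ and
\begin{equation}\label{eq:p1}
p_1(\Lambda^-)=3(b^+-b^-)-2e=-3-5b^-<0 .
\end{equation}
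The oriented rank-three bundle $\Lambda^-$ is therefore nontrivial, and cannot
have two everywhere independent sections. So $b^-\le1$; compare
\cite[\S8.1]{Sf}.
\end{proof}

\section{Geometrically Dolbeault formal non-K\"ahler surfaces}\label{sec:dolb}

\subsection{Inoue surfaces}
These are quotients of $\{(w,z)\in\C^2:y=\Im w>0\}$ by the following groups
\cite{Ino}, where $\rho>1$.
\begin{itemize}
\item For type $S_M$, the generators are translations $(w+a,z+b)$ with $a\in\R$,
and a map $(\rho w,\mu z)$ with $\rho|\mu|^2=1$.
\item For types $S^+$ and $S^-$, the generators are maps $(w+a,z+bw+c)$ with
$a,b,c\in\R$, and the map $(\rho w,z+t)$ or $(\rho w,-z)$ respectively.
\end{itemize}
Put $m=\Im t/\log\rho$ for $S^+$, and $m=0$ otherwise. Let $\varphi_1=dw/y$ and
\[
\varphi_2=\sqrt y\,dz\quad\text{for }S_M,\qquad
\varphi_2=dz-\frac{\Im z-m\log y}{y}\,dw\quad\text{for }S^\pm .
\]
The form $\omega=\frac i2\sum\varphi_j\wedge\bar\varphi_j$ descends to $X$ and
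defines the metric of Tricerri and Vaisman \cite{Tri,Va87}. The closed unit
one-form $\vartheta=dy/y$ descends as well, and differentiation gives
\begin{equation}\label{eq:inoue}
dJ\vartheta=-\vartheta\wedge J\vartheta,\qquad
d\omega=\vartheta\wedge\omega-m\,\vartheta\wedge J\vartheta\wedge\Im\varphi_2 .
\end{equation}

\subsection{Classification}
The change of metric in the next proof, and the idea of deforming to a diagonal
Hopf surface, are taken from \cite[\S6]{Sf}.

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Necessity follows from Proposition~\ref{prop:betti} and (F1).

Conversely, let $X$ be cohomologically Hopf. For any metric,
$\calh_{\dbar}=\langle1,\eta,\st\eta,dV\rangle$ with $\eta$ of type $(0,1)$, and
this is an algebra if $|\eta|$ is constant. It is enough to find a metric for
which $\eta$ has no zeros. Indeed, the form
\[
\omega+(1-|\eta|^{-2})\,i\,\bar\eta\wedge\eta
\]
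is then positive, gives $\eta$ unit length, and leaves $\st\eta$ unchanged by
\eqref{eq:star}.

If $\vartheta$ is a real one-form such that $\vartheta$, $\vartheta\wedge\omega$
and $J\vartheta\wedge\omega$ are closed, then $\vartheta^{0,1}$ is harmonic,
again by \eqref{eq:star}. This applies on Inoue surfaces, by \eqref{eq:inoue}.
It also applies to the Lee form of a Vaisman metric, because
$\theta\wedge\omega=d\omega$ and $J\theta\wedge\omega=\st\theta$. In both cases
the form has no zeros.

By (F1) and (F2), there remain the Hopf surfaces that are not covered by a
diagonal one. By Kodaira's normal form \cite[II, Theorems~30--32]{Kod}, such a
surface is the quotient $X_\lambda$ of $\C^2\setminus\{0\}$ by the group
generated by a contraction
\[
(z,w)\longmapsto(a^nz+\lambda w^n,\,aw),\qquad\lambda\ne0,
\]
and a diagonal map of finite order commuting with it. Letting $\lambda$ vary in
$\C$ gives a family of Hopf surfaces. Rescaling $z$ shows that
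$X_\lambda\simeq X$ for all $\lambda\neq0$, while $X_0$ has a Vaisman metric by
(F2). Extend this metric to the family. Since $h^{0,1}(X_\lambda)=1$ for all
$\lambda$, the harmonic form $\eta$ can be chosen to depend smoothly on
$\lambda$ \cite[Chapter~4]{MK}. It has no zeros for $\lambda=0$, hence none for
small $\lambda$.
\end{proof}

\section{ABC-geometrically formal surfaces}\label{sec:abc}

In this section $\calh=\calh_{BC}+\calh_A$. This space is bigraded, stable under
conjugation and $\st$, and annihilated by $\del\dbar$.

\subsection{The Lee form}
We say that an LCK metric with $|\theta|=1$ has
\[
\text{\emph{type V} if }\ dJ\theta=\theta\wedge J\theta-\omega,\qquad
\text{\emph{type I} if }\ dJ\theta=-\theta\wedge J\theta .
\]
Both equations appear in \cite[\S7.1]{Sf}. A Vaisman metric with $|\theta|=1$
has type V \cite{Va82}. Conversely, a metric of type V is Vaisman by
Lemma~\ref{lem:parallel}.

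\begin{prop}\label{prop:types}
Let $g$ be an ABC-geometrically formal metric that is not K\"ahler. Then, after
a constant rescaling, either $X$ is a primary Kodaira surface and $g$ has type
V, or $X$ is cohomologically Hopf and $g$ has type V or I.
\end{prop}

\begin{proof}
By (F3), some real $\gamma\in\calh^{1,1}_{BC}$ is not anti-self-dual. The form
$\gamma+\st\gamma=(\tr\gamma)\,\omega$ lies in $\calh$, so it has constant
nonzero length. Hence $\omega\in\calh$. Then $J\theta=\st d\omega$ and $\theta$
lie in $\calh$, and we may rescale $g$ so that $|\theta|=1$.

Let $\xi\in\calh$ be a real one-form. The $(2,0)$-form $\Omega=\del\xi^{1,0}$ is
holomorphic, and
$\int\Omega\wedge\bar\Omega=\int d(\xi^{1,0}\wedge\bar\Omega)=0$. So $d\xi$ has
type $(1,1)$. By Lemma~\ref{lem:const}, exact four-forms in $\calh$ vanish. In
particular $d(\xi\wedge\omega)=0$, which by \eqref{eq:star} reads
\[
\tr d\xi=-\langle\xi,J\theta\rangle .
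\]
If $\xi\perp J\theta$, then $d\xi$ is exact and anti-self-dual, so $d\xi=0$.
Taking $\xi=\theta$ shows that $g$ is LCK. Taking $\xi=J\theta$ shows that
$\alpha=-dJ\theta$ has trace one. Moreover $\alpha^2$ is exact, hence zero.
Therefore $\alpha$ has eigenvalues $1$ and $0$. As it is exact, semipositive and
nonzero, $X$ is not K\"ahler.

Suppose first that $\calh$ contains a real unit one-form $\xi$ orthogonal to
$\theta$ and $J\theta$. Then $\xi$ and $J\xi$ are closed, so
$\alpha\wedge\xi\wedge J\xi$ is exact, hence zero. This forces
$\alpha=\xi\wedge J\xi=\omega-\theta\wedge J\theta$, which is type V. The
$(2,0)$-form $\xi^{1,0}\wedge\theta^{1,0}$ is closed and has no zeros, so $X$ is
a primary Kodaira surface.

Otherwise, $\theta$ and $J\theta$ span the one-forms in $\calh$. Holomorphic
one-forms are closed and lie in $\calh$, whereas $\theta^{1,0}$ is not closed.
Hence $h^{1,0}=0$ and $b_1=1$. Since $\theta$ has no zeros, $e=0$ and so
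$b_2=0$. Let $P$ be the orthogonal projection of $T^*X$ onto the $J$-invariant
plane $(\ker\alpha)^\flat$. Then $JP\theta=\st(\alpha\wedge\theta)$ lies in
$\calh$, so $P$ preserves the complex line $\langle\theta,J\theta\rangle$. This
line is therefore the image or the kernel of $P$, which gives type V or type I
respectively.
\end{proof}

\begin{lemma}\label{lem:nocurves}
A surface with a metric of type I contains no smooth compact curve.
\end{lemma}

\begin{proof}
Let $C$ be such a curve. The form $\theta\wedge J\theta$ is exact and
semipositive, so it vanishes on $C$. Thus $C$ is tangent to the complex line
field $\mathcal D=\ker\theta\cap\ker J\theta$. For $T=\theta^\sharp$, Cartan's
formula gives
\[
\Lie_T\theta=0,\qquad \Lie_TJ\theta=-J\theta,\qquad
\Lie_T\omega=\omega-2\,\theta\wedge J\theta .
\]
So the flow $\phi_s$ of $T$ preserves $\mathcal D$ and multiplies
$\omega|_{\mathcal D}$ by $\exp(s)$. Each $\phi_s(C)$ is then a complex curve,
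and its area tends to zero as $s\to-\infty$. This is impossible: by Lelong's
inequality, applied in finitely many charts, the areas of compact curves in a
compact Hermitian manifold have a positive lower bound.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{lem:abc-exist}
On a cohomologically Hopf surface, every metric of type V or I is
ABC-geometrically formal. Every primary Kodaira surface has an
ABC-geometrically formal metric.
\end{lemma}

\begin{proof}
In the first case put $\alpha=-dJ\theta$. The five forms
\[
1,\quad\alpha,\quad\theta^{1,0}\wedge\omega,\quad\theta^{0,1}\wedge\omega,\quad dV
\]
are closed, because $\theta\wedge\omega=d\omega$ and
$d(J\theta\wedge\omega)=(\theta\wedge J\theta-\alpha)\wedge\omega=0$. Up to
constants, their Hodge duals are $dV$, $\omega-\alpha$, $\theta^{0,1}$,
$\theta^{1,0}$ and $1$. These are $\del\dbar$-closed, since
$\dbar\omega=\theta^{0,1}\wedge\omega$ and $d\theta^{1,0}=-\frac i2\alpha$. So
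the five forms are Bott--Chern harmonic, and they span $\calh_{BC}$ by (F3).
Consequently $\calh$ is the algebra generated by $\theta$, $J\theta$ and
$\omega$. It is stable under $d$, hence under $\del$ and $\dbar$.

A primary Kodaira surface has a global $(1,0)$-coframe with $d\chi_1=0$ and
$d\chi_2=\chi_1\wedge\bar\chi_1$ \cite[I]{Kod}. As in \cite{ST}, we declare it
to be unitary. The sixteen monomials in the $\chi_j$ and $\bar\chi_j$ span an
algebra $\mathcal A$ that is stable under $\del$, $\dbar$ and $\st$, and is
annihilated by $\del\dbar$. All monomials except $\chi_2$, $\bar\chi_2$ and
$\chi_2\wedge\bar\chi_2$ are closed, hence Bott--Chern harmonic. Since
$\sum b_k=12$, these thirteen span $\calh_{BC}$ by (F3). Their duals include the
other three, so $\calh=\mathcal A$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2) and (3)]
Let $g$ be ABC-geometrically formal, and apply Proposition~\ref{prop:types}. If
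$g$ has type V, then it is Vaisman, and $X$ is a primary Kodaira surface or one
of the Vaisman surfaces in (F2). If $g$ has type I, then $X$ is an LCK Inoue
surface by Lemma~\ref{lem:nocurves} and (F1).

Conversely, Lemma~\ref{lem:abc-exist} covers the primary Kodaira surfaces and
all Vaisman metrics on the surfaces in (F2). An LCK Inoue surface has $m=0$ by
(F2). Its metric \eqref{eq:inoue} then has type I, and the lemma applies again.
\end{proof}

\section{Geometrically formal metrics on K\"ahler surfaces}\label{sec:kahler}

In Sections~\ref{sec:b0} and~\ref{sec:b2}, the surface $X$ is K\"ahler and $g$
is a geometrically Dolbeault formal Hermitian metric.

\subsection{Surfaces with \texorpdfstring{$b_1=0$}{b1=0}}\label{sec:b0}
Proposition~\ref{prop:betti} gives $b_2\le2$, so $c_1^2=10-b_2>0$. Hence $X$ is
rational or of general type. If $b_2=1$, it is $\CP^2$ or a fake projective
plane. We now assume that $b_2=2$.

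\subsubsection{$k(X)=-\infty$}
Here $X$ is a Hirzebruch surface $\Sigma_n$. The following proof condenses that
of \cite[\S8.2.1]{Sf}.

\begin{prop}\label{prop:hirz}
If $X=\Sigma_n$, then $n=0$.
\end{prop}

\begin{proof}
Let $V=w\,\del_w$ generate the fibrewise $\C^*$-action. It vanishes on two
disjoint sections $D_0$ and $D_\infty$, of self-intersection $-n$ and $n$. Let
$\sigma$ be the harmonic form in the Dolbeault class of $D_0+D_\infty$. This
class has square zero, so $\sigma^2=0$ by Lemma~\ref{lem:const}.

The $(0,1)$-form $\iota_V\sigma$ is $\dbar$-closed, so it equals $\dbar f$ for a
function $f$. This function is holomorphic on $D_0$ and $D_\infty$, where it
takes constant values $f_0$ and $f_\infty$. Since
$\dbar(f\sigma)=\frac12\iota_V(\sigma^2)=0$, we may pair $f\sigma$ with the
class of $\sigma$:
\[
0=\int_Xf\sigma\wedge\sigma=\int_{D_0}f\sigma+\int_{D_\infty}f\sigma
=n\,(f_\infty-f_0).
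\]
On a fibre $F$ we have $\sigma=-d(f\,dw/w)$ away from $w=0,\infty$. Stokes'
theorem gives $2=\int_F\sigma=2\pi i\,(f_0-f_\infty)$. Therefore $n=0$.
\end{proof}

\subsubsection{$k(X)=2$}
Let $(M,\beta)$ be a closed symplectic four-manifold with $b^+=1$ and canonical
class $\kappa$. We use three results from gauge theory.
\begin{itemize}
\item[(G1)] If $\kappa\cdot[\beta]<0$ \cite[Theorem~B]{Liu}, or if $M$ contains
a smoothly embedded sphere of positive self-intersection
\cite[Corollary~2]{Li}, then $M$ is diffeomorphic to a rational or ruled
surface, possibly non-minimal.

\item[(G2)] A complex surface diffeomorphic to a rational surface is rational
\cite{FQ}.

\item[(G3)] Let $h$ be a Riemannian metric on $M$, and let $u$ be the class of
a self-dual harmonic form with $u\cdot[\beta]>0$. If $\kappa\cdot u>0$, the
canonical $\mathrm{Spin}^c$ structure has Seiberg--Witten invariant $\pm1$ for
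$h$ and small perturbations (\cite{Tau}; see \cite[\S2]{LL} for the chambers).
The scalar curvature then satisfies $\int s_h^2\,dV_h\ge32\pi^2\kappa^2$, with
equality only if $h$ is K\"ahler for a complex structure inducing the
orientation of $M$ \cite[Theorem~2]{LeB}.
\end{itemize}
Reversing the orientation in order to uniformize is an idea of Leung and
Kotschick \cite{Leu,Kot97}. It was brought to the present problem in
\cite[\S8.2.2]{Sf}.

\begin{prop}\label{prop:quadric}
If $X$ is of general type and $(b_1,b_2)=(0,2)$, then $X$ is as in
Theorem~\ref{thm:B}\textup{(4)}.
\end{prop}

\begin{proof}
Let $M$ be $X$ with the opposite orientation. A nonzero $\beta\in\calh^-$ has
constant length, so it is a symplectic form on $M$. The signature is zero, so
$\kappa^2=2e=8=c_1^2(X)$.

A rational or ruled surface with $(b_1,b_2)=(0,2)$ is diffeomorphic to
$S^2\times S^2$ or to $\CP^2\#\overline{\CP}{}^2$. Both have
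orientation-reversing diffeomorphisms, so by (G2) the manifold $M$ is neither.
Now (G1) has two consequences. First, $X$ contains no smooth rational curve of
negative self-intersection, so it is minimal and $K_X$ is ample. Second,
$\kappa\cdot[\beta]\ge0$. Thus $\kappa$ and $[\beta]$ lie in the same component
of the positive cone of $M$, and (G3) applies to every metric.

Let $h$ be the K\"ahler--Einstein metric of $X$ \cite{Aub,Yau}. It satisfies
$\int s_h^2\,dV_h=32\pi^2c_1^2(X)=32\pi^2\kappa^2$. By (G3), it is also K\"ahler
for a complex structure $I$ of the opposite orientation. The two eigenbundles of
$IJ=JI$ are parallel complex line fields on $X$. By de Rham's theorem, the
universal cover is a product of two curves, whose curvature is a negative
constant because $h$ is Einstein. So it is $\D\times\D$. The deck group
preserves each line field, hence lies in $\Aut(\D)\times\Aut(\D)$.
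\end{proof}

\subsection{Surfaces with \texorpdfstring{$b_1=2$}{b1=2}}\label{sec:b2}
Here $h^{2,0}=0$ and $b^+=b^-=1$. Choose harmonic forms $\varphi$ of type
$(1,0)$ and $\eta$ of type $(0,1)$, both of unit length. Since $\varphi$ has no
zeros, the Albanese map is a submersion. After Stein factorization, we obtain a
submersion $\pi\colon X\to B$ onto an elliptic curve, with connected fibres.
Following \cite[\S8.3.1]{Sf}, we put
\[
\psi=i\,\varphi\wedge\bar\varphi,\qquad \Phi=i\,\varphi\wedge\eta,\qquad
a=\tr\Phi=\langle\eta,\bar\varphi\rangle,\qquad \alpha=\st\Phi-\Phi+\psi .
\]
The class $[\psi]$ is a positive multiple of the class of a fibre.

\begin{lemma}\label{lem:alpha}
After multiplying $\eta$ by a unit constant, we have $0<a\le1$ and
$\del\dbar(a\omega)=0$. The form $\alpha=a\omega-\Phi-\bar\Phi+\psi$ is then
real and closed, and
\[
\alpha^2=2(a-1)\,dV,\qquad\psi\wedge\alpha=a\,dV .
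\]
If $a\equiv1$, then $g$ is K\"ahler and $\varphi$ is parallel.
\end{lemma}

\begin{proof}
The forms $\Phi$ and $\st\Phi$ are $\dbar$-closed, so
$a\omega=\Phi+\overline{\st\Phi}$ is $\del\dbar$-closed. As $X$ is K\"ahler,
$\bar\varphi$ has nonzero Dolbeault class, so $\int a\,dV\ne0$. By (F4) we can
make $a$ positive, and $a\le1$ by the Cauchy--Schwarz inequality. Now $\alpha$
is real and $\dbar$-closed, hence closed.

We have $(\st\Phi)^2=\bar\Phi^2=0$, $\Phi\wedge\st\Phi=dV$ and
$\psi\wedge\st\Phi=a\,dV$. All products of $\psi$ and $\Phi$ vanish. This gives
the two identities.

If $a\equiv1$, then $\eta=\bar\varphi$, and $\omega=\alpha+\psi$ is closed.
Lemma~\ref{lem:parallel} applies to $\vartheta=\sqrt2\,\Re\varphi$, with $c=0$.
\end{proof}

\subsubsection{$k(X)=-\infty$}

\begin{prop}\label{prop:ruled}
If the fibres of $\pi$ are rational, then $g$ is K\"ahler and $\pi$ is a
projectively unitary bundle.
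\end{prop}

\begin{proof}
We first show that $a\equiv1$.

\smallskip\noindent\emph{Step 1: a pointwise estimate.}
Since $a$ is real and positive, $\eta+\bar\varphi$ has no zeros and is
orthogonal to $\eta-\bar\varphi$. Thus $\zeta=\frac12(\eta-\bar\varphi)$ is a
section of the smooth line bundle
$L=(\eta+\bar\varphi)^\perp\subset\Lambda^{0,1}$. Moreover
$c_1(L)=c_1(\Lambda^{0,1})=c_1(X)$, and $q=|\zeta|^2=\frac12(1-a)$.

Choose a local unitary coframe with $\frac12(\eta+\bar\varphi)=r\bar\chi_1$ and
$\zeta=f\bar\chi_2$, where $r=\sqrt{1-q}$ and $|f|^2=q$. Substituting
$\eta=r\bar\chi_1+f\bar\chi_2$ and $\varphi=r\chi_1-\bar f\chi_2$ gives
\[
\alpha=i\bigl(-q\,\chi_1\wedge\bar\chi_1-rf\,\chi_1\wedge\bar\chi_2
-r\bar f\,\chi_2\wedge\bar\chi_1+(1+q)\,\chi_2\wedge\bar\chi_2\bigr).
\]
Hence $\alpha=i\,\chi\wedge\bar\chi+O(q)$, where $\chi=\chi_2-rf\chi_1$.

Let $D$ be any unitary connection on $L$. Write $D\zeta=Df\otimes\bar\chi_2$, so
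that $Df=df+O(|f|)$. The real two-form $\Theta=i\,Df\wedge\overline{Df}$ is
globally defined, and
\[
\Theta\wedge i\,\chi\wedge\bar\chi
=\bigl(|(Df)^{1,0}\wedge\chi|^2-|(Df)^{0,1}\wedge\bar\chi|^2\bigr)\,dV .
\]
The equation $\dbar\zeta=0$ reads
$\dbar f\wedge\bar\chi_2=-f\,\dbar\bar\chi_2$, so
$(Df)^{0,1}\wedge\bar\chi=O(|f|)$. As $X$ is compact, there is a constant $C$,
depending on $D$, such that
\begin{equation}\label{eq:pointwise}
\Theta\wedge\alpha\ge-Cq\,dV .
\end{equation}

\smallskip\noindent\emph{Step 2: the Thom form.}
Let $\varrho=\frac{i}{2\pi}F_D$ be the Chern form of $D$. The global one-form
$j=\Im(\bar f\,Df)$ satisfies $dj=\Theta-2\pi q\varrho$ and
$dq\wedge j=q\,\Theta$. For $\varepsilon>0$, the class $c_1=c_1(X)$ is therefore
represented by
\[
\varrho+\frac1{2\pi}\,d\Bigl(\frac{j}{q+\varepsilon}\Bigr)
=\frac{\varepsilon}{q+\varepsilon}\,\varrho
+\frac{\varepsilon}{2\pi(q+\varepsilon)^2}\,\Theta .
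\]
We wedge with $\alpha$, integrate, and use \eqref{eq:pointwise}. The functions
$\varepsilon/(q+\varepsilon)$ and $\varepsilon q/(q+\varepsilon)^2$ lie between
$0$ and $1$. As $\varepsilon\to0$, the first tends to the characteristic
function of $N=\{a=1\}$ and the second tends to zero. Dominated convergence
gives
\begin{equation}\label{eq:thom}
c_1\cdot[\alpha]\ \ge\ \int_N\varrho\wedge\alpha .
\end{equation}

\smallskip\noindent\emph{Step 3: varying the connection.}
Inequality \eqref{eq:thom} holds for every $D$. So we may replace $\varrho$ by
$\varrho+t\,d\gamma$, for any real one-form $\gamma$ and any $t\in\R$. It
follows that $\int_Nd\gamma\wedge\alpha=0$ for all $\gamma$. In other words, the
bounded form $\alpha_N=\mathbf 1_N\,\alpha$ is weakly closed. By the Hodge
decomposition, it is the $L^2$-limit of smooth closed forms in a fixed class
$[\alpha_N]\in H^2(X;\R)$. Products with this class can thus be computed by
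integration. Since $\alpha^2=0$ on $N$,
\[
[\alpha_N]^2=[\alpha_N]\cdot[\alpha]=\int_N\alpha^2=0 .
\]

Suppose that $a\not\equiv1$. Then $[\alpha]^2<0$ by Lemma~\ref{lem:alpha}, so
the intersection form is positive definite on the line $[\alpha]^\perp$. Hence
$[\alpha_N]=0$, and \eqref{eq:thom} becomes $c_1\cdot[\alpha]\ge0$. On the other
hand, $c_1^2=[\psi]^2=0$, and $c_1\cdot[\psi]>0$ because the fibres are
rational. So $c_1$ and $[\psi]$ form a basis of $H^2(X;\R)$, and
\[
[\alpha]^2=\frac{2\,(c_1\cdot[\alpha])\,([\psi]\cdot[\alpha])}{c_1\cdot[\psi]}\ge0 .
\]
This contradiction proves that $a\equiv1$.

\smallskip
By Lemma~\ref{lem:alpha}, $g$ is K\"ahler and $\varphi$ is parallel. By de
Rham's theorem, the universal cover is a K\"ahler product $\C\times(\CP^1,h)$.
The group $\pi_1(B)$ acts by translations on $\C$ and by holomorphic isometries
on $(\CP^1,h)$. These isometries form a compact subgroup of $PGL(2,\C)$, which
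is conjugate to a subgroup of $PU(2)$.
\end{proof}

\subsubsection{$k(X)\ge0$}
This case is classical; compare \cite[\S8.3.3]{Sf}.

\begin{prop}\label{prop:bundle}
If the fibres of $\pi$ have positive genus, then $X$ is as in
Theorem~\ref{thm:B}\textup{(6)} or \textup{(7)}.
\end{prop}

\begin{proof}
Suppose that the genus is one. As $\chi(\mathcal O_X)=0$ and $\pi$ is a
submersion, the canonical bundle formula shows that $K_X$ is numerically
trivial. Since $b_1=2$, the surface is hyperelliptic.

Suppose that the genus is at least two. The period map, defined on the universal
cover $\C$ of $B$, is constant by Liouville's theorem. By Torelli's theorem all
fibres are isomorphic to one curve $C$, so $\pi$ is a holomorphic fibre bundle
\cite{FG}. Its monodromy group $G\subset\Aut(C)$ is finite. Thus
$X=(E\times C)/G$, where $E\to B$ is an unramified cover with group $G$.
Finally, $1=h^{1,0}(X)=1+h^{1,0}(C/G)$, so $C/G\simeq\CP^1$.
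\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $X$ has a geometrically Dolbeault formal metric, then it is in the list, by
Proposition~\ref{prop:betti} and Sections~\ref{sec:b0} and~\ref{sec:b2}.

Conversely, each listed surface has a K\"ahler metric whose harmonic forms are
all parallel, and such a metric is geometrically formal. By duality it suffices
to check degrees one and two. On a torus, take a flat metric. If
$(b_1,b_2)=(0,1)$, take any K\"ahler metric. Every other surface in the list has
$b_2=2$, and is a quotient of a product of two curves of constant curvature by
holomorphic isometries preserving the factors. The two area forms descend and
span $H^2$. Either $b_1=0$, or $b_1=2$ and the group acts by translations on a
flat factor, whose parallel one-forms then span $H^1$.

A geometrically formal K\"ahler metric is both geometrically Dolbeault formal
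and ABC-geometrically formal. Finally, an ABC-geometrically formal metric on $X$
is K\"ahler by Proposition~\ref{prop:types}, and hence geometrically formal.
\end{proof}

\section{Metric rigidity}\label{sec:rigidity}

The case $b_1=0$ of the next proposition, and the two conformal arguments after
it, follow \cite[\S9]{Sf}.

\begin{prop}\label{prop:gauduchon}
On a compact K\"ahler surface, a geometrically Dolbeault formal Gauduchon metric
is K\"ahler.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:betti}, we may assume that $h^{2,0}=0$ and
$b_1\in\{0,2\}$.

Let $b_1=2$. The function $a$ of Lemma~\ref{lem:alpha} is constant by (F4), and
we must show that $a=1$. Suppose that $a<1$. Then the $(2,0)$-form
$\Omega=\bar\eta\wedge\varphi$ has no zeros, so
$\dbar\Omega=\lambda\wedge\Omega$ for a $\dbar$-closed $(0,1)$-form $\lambda$.
The form $\nu=\bar\varphi-a\eta$ is $\dbar$-closed and orthogonal to $\eta$,
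with $|\nu|^2=1-a^2$. By \eqref{eq:star},
\[
(1-a^2)\,\st\eta=\Omega\wedge\nu .
\]
Applying $\dbar$ gives $\lambda\wedge\st\eta=0$. So $\lambda$ is orthogonal to
$\calh^{0,1}_{\dbar}=\C\eta$, and $\lambda=\dbar u$ for a function $u$. Then
$\exp(-u)\,\Omega$ is holomorphic, which contradicts $h^{2,0}=0$.

Let $b_1=0$. The orthogonal complement of $\calh^-$ in $\calh^{1,1}_{\dbar}$ is
a complex line preserved by $\st$. Choose $\gamma\neq0$ on it with
$\st\gamma=\gamma$. Then $\gamma=f\omega+i\phi$, where $f$ is real and $\phi$ is
a section of $\Lambda^-$. Since $2f\omega=\gamma+\bar\gamma$ is
$\del\dbar$-closed, $f$ is constant by (F4). By Lemma~\ref{lem:const}, $\phi$
has constant length and is pointwise orthogonal to $\calh^-$.

If $\phi\neq0$, then $p_1(\Lambda^-)$ is the square of the Euler class of the
plane bundle $\phi^\perp$. When $b^-=0$, this square is nonnegative. When
$b^-=1$ it is zero, because $\calh^-$ provides a section of $\phi^\perp$ without
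zeros. Both cases contradict \eqref{eq:p1}. So $\gamma=f\omega$, and $\omega$ is
closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first assertion is contained in Proposition~\ref{prop:types}. Let $g$ be
geometrically Dolbeault formal. K\"ahler metrics are LCK and Gauduchon, and the
Gauduchon case is Proposition~\ref{prop:gauduchon}. On a compact K\"ahler
manifold, an LCK metric is globally conformal to a K\"ahler one \cite{Va80}. So
if $g$ is LCK, then $u\omega$ is closed for some function $u>0$. This form is
self-dual, hence harmonic, and $u$ is constant by Lemma~\ref{lem:const}.

Finally, the nonzero space $\calh^{1,1}_{\dbar}$ is the same for $g$ and for any
conformal metric $ug$. If both are geometrically Dolbeault formal, its elements
have constant length for both, so $u$ is constant.
\end{proof}

\end{document}
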